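# The law of the synchronized limit of interacting reinforced processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interacting reinforced processes on a finite network synchronize to a common random limit. In the interior of $[0,1]$, the law of this limit was known in general only to have no atoms. We prove that it has a strictly positive real-analytic density there, for every strongly connected network and a class of step sizes that includes $r_n\asymp n^{-\gamma}$, $1/2<\gamma\le1$. We also give a necessary and sufficient condition for atoms at $0$ and $1$, which needs no regularity of the steps and does not depend on the network. Both results are new even for a single time-dependent Pólya urn. Finally, we prove absolute continuity of the limit for general stochastic approximations that converge to a normally attracting manifold of equilibria.

## 1. Introduction and results

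### The model

Let $W$ be an irreducible stochastic $N\times N$ matrix, $N\ge1$, with stationary probability vector $v$. Let $r_n\in[0,1)$. Fix $Z_0\in[0,1]^N$, different from $(0,\dots,0)$ and $(1,\dots,1)$, and set
$$Z_{n+1}=(1-r_n)Z_n+r_nI_{n+1}.$$
Given the past $\mathcal F_n$, the draws $I_{n+1}(i)\in\{0,1\}$ are independent with means $(WZ_n)(i)$.

Crimaldi, Dai Pra, Louis and Minelli [7] introduced the mean-field case $W_{ij}=(1-\alpha)\delta_{ij}+\alpha/N$. General networks were introduced in [1]. The case $N=1$ is Pemantle's time-dependent Pólya urn [16].

The process $M_n=v\cdot Z_n$ is a martingale in $[0,1]$ with $|M_{n+1}-M_n|\le r_n$. Call its limit $Z_\infty$. For this model we always assume
$$\sum_n r_n=\infty,\qquad \sum_n r_n^2<\infty. \tag{1}$$
Then every $Z_n(i)$ converges almost surely to $Z_\infty$ [2]. Condition (1) describes exactly the regime in which a network synchronizes to a limit that is not $\{0,1\}$-valued [2, 3]. Put
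$$s_n=\sum_{k\ge n}r_k^2,\qquad q_n=\prod_{k<n}(1-r_k).$$
We write $P_{n,z}$ and $E_{n,z}$ for the process started from $z\in[0,1]^N$ at time $n$.

### What was known

*The interior.* The absence of atoms in $(0,1)$ was proved in [16] for $N=1$. For $r_n\sim cn^{-\gamma}$ it was proved in [7] for mean-field interaction and in [1] for diagonalizable $W$. Densities were known in special cases with constant reinforcement: the classical Pólya urn, and its versions with multiple draws [6, 13]. To my knowledge, absolute continuity was open even for one urn with $r_n\sim n^{-3/4}$, and for two Pólya urns with interaction $0<\alpha<1$.

*The endpoints.* The event $Z_\infty\in\{0,1\}$ is called polarization. It has positive probability if $\sum q_n<\infty$, and probability zero if $r_n=O(q_n\sum_{k\le n}r_k)$. This is due to Lamberton, Pagès and Tarrès [14] for $N=1$, and to Aletti, Crimaldi and Ghiglietti [3] for networks. Sidorova [17] showed that $\sum q_n<\infty$ is also necessary when $N=1$, $r_n\asymp1/n$ and a further regularity condition holds. None of these results is a criterion for general steps.

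### New results

**Theorem 1 (analytic density).** *Assume (1) and $r_n=O(s_n)$. This holds, in particular, if $r_n\asymp n^{-\gamma}$ with $1/2<\gamma\le1$. Then the law of $Z_\infty$ is*
$$p_0\delta_0+p_1\delta_1+f(x)\,dx,$$
*where $f$ is real-analytic and strictly positive on $(0,1)$.*

*Moreover, under every $P_{n,z}$ the limit has an analytic density $f_{n,z}$ on $(0,1)$. Let $\sigma_{n,z}^2$ be the variance of $Z_\infty$ under $P_{n,z}$. For each compact $J\subset(0,1)$ there is $C$ such that, for all large $n$, all $z$ with $v\cdot z\in J$ and all $x\in J$, we have $s_n/C\le\sigma^2_{n,z}\le s_n$ and*
$$\left|f_{n,z}(x)-\frac{1}{\sqrt{2\pi}\,\sigma_{n,z}}\exp\Big(-\frac{(x-v\cdot z)^2}{2\sigma_{n,z}^2}\Big)\right|\le C. \tag{2}$$

The Gaussian term has height of order $s_n^{-1/2}$. Thus (2) is a local form of the conditional central limit theorem of [7]. Some hypothesis beyond (1) is needed, since the law can be singular (Example 8).

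For the endpoints, define
$$G_n(\lambda)=(1-r_n)\lambda+\frac{r_n\lambda}{1+r_n\lambda}.$$
This is an increasing bijection of $(0,\infty)$ with $G_n(\lambda)\le\lambda$. Call a positive sequence $(\lambda_n)$ an *orbit* if $\lambda_n=G_n(\lambda_{n+1})$ for all $n$. An orbit is nondecreasing and is determined by any one of its terms.

**Theorem 2 (exact criterion for polarization).** *Assume only (1). The following are equivalent:*

1. *$P(Z_\infty=0)>0$;*
2. *$P(Z_\infty=1)>0$;*
3. *some orbit is unbounded.*

*In particular, the possibility of polarization does not depend on $N$, $W$ or $Z_0$. Furthermore:*

*(a) If $s_n=O(r_n)$, these conditions hold if and only if $\sum q_n<\infty$.*

*(b) They hold whenever $\limsup r_n/s_n<1$.*

The test $\sum q_n<\infty$ is not necessary in general, even for monotone steps (Example 7).

Absolute continuity extends to nonlinear models. Consider a stochastic approximation
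$$x_{n+1}=x_n+r_n\big(F(x_n)+\xi_{n+1}\big),\qquad r_n\asymp n^{-\gamma},\quad 1/2<\gamma\le1,$$
with values in an open set $O\subset\mathbb R^D$. Assume that $F$ is $C^\infty$ on $O$. Assume that the $\xi_{n+1}$ are uniformly bounded martingale differences with conditional covariance $\Sigma(x_n)$, where $\Sigma$ is locally Hölder. The noise may be discrete.

Let $\Gamma\subset O$ be a smooth embedded $d$-dimensional manifold of zeros of $F$. Suppose that for each $x\in\Gamma$ the matrix $DF(x)$ has $D-d$ eigenvalues with negative real part. Let $\Pi_x$ be the projection onto $T_x\Gamma=\ker DF(x)$ along the range of $DF(x)$.

**Theorem 3 (stochastic approximation).** *Suppose that $\Pi_x\Sigma(x)\Pi_x^{\top}$ has rank $d$ for all $x\in\Gamma$. Then, for every Borel set $B\subset\Gamma$ of zero $d$-dimensional volume,*
$$P(x_n\text{ converges to a point of }B)=0.$$

Earlier work in this setting, such as [9], describes fluctuations around the random limit. Theorem 3 concerns the law of the limit itself. In Section 6 we apply it to graph-based Pólya urns.

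### Methods

The main step is a zero-free disc for the moment generating function of $Z_\infty$ (Proposition 4). Its proof combines the positivity behind voter-model moment duality with a majorant argument, in the spirit of the Hamilton–Jacobi approach to Mayer expansions [5]. We pass from this to analyticity by Fourier inversion with a Gaussian window, an idea of Bros and Iagolnitzer.

Theorem 2 uses Laplace exponents, as in the theory of branching processes and in [17]. Theorem 3 combines Lindeberg's method with the coefficient-freezing idea of [8, 11].

## 2. A zero-free disc

Put $\rho_n=\max(s_n,\sup_{k\ge n}r_k)$.

**Proposition 4.** *There is $K=K(N)$ such that, for all $n$ and $z$, the entire function*
$$\lambda\mapsto E_{n,z}\,e^{\lambda(Z_\infty-v\cdot z)}$$
*has no zeros in the disc $|\lambda|\le1/(4K\rho_n)$. Its logarithm $\sum_{j\ge2}\kappa_j\lambda^j/j!$ satisfies*
$$|\kappa_j|\le 8K\,j!\,s_n\,(4K\rho_n)^{j-2}.$$

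**Proof.**

*Step 1: norms.* For a power series $h=\sum_\alpha h_\alpha z^\alpha$ in $N$ variables and $R\in[1,2]$, put
$$\|h\|_R=\sum_\alpha|h_\alpha|R^{|\alpha|}.$$
Let $\|h\|_R'$ and $\|h\|_R''$ be its termwise derivatives in $R$. Then
$$\|h\|_R'=\sum_i\|\partial_ih\|_R,\qquad \|h\|_R''=\sum_i\|\partial_ih\|_R',$$
$$\|gh\|_R\le\|g\|_R\|h\|_R,\qquad \|gh\|_R'\le\|g\|_R'\|h\|_R+\|g\|_R\|h\|_R'.$$

Suppose a linear operator maps each $z^\alpha$ to a polynomial of degree at most $|\alpha|$, with nonnegative coefficients of sum at most one. Then it contracts both $\|\cdot\|_R$ and $\|\cdot\|_R'$, because $R^j$ and $jR^{j-1}$ are nondecreasing in $j$.

Fix a step size $r$. The operators $T_xh(z)=h((1-r)z+rx)$, for $x\in[0,1]^N$, are of this type. So is the transition operator
$$\mathcal Ph=\sum_{x\in\{0,1\}^N}\pi_x\,T_xh,\qquad \pi_x(z)=\prod_i(Wz)_i^{x_i}\big(1-(Wz)_i\big)^{1-x_i}.$$
Indeed, with $u_i=(1-r)z_i$,
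$$\mathcal Pz^\alpha=\prod_i\Big[u_i^{\alpha_i}+(Wz)_i\big((u_i+r)^{\alpha_i}-u_i^{\alpha_i}\big)\Big].$$
The $i$th factor has nonnegative coefficients, degree at most $\alpha_i$, and value $1$ at $z=(1,\dots,1)$.

*Step 2: one transition.* Choose $B=B(N)\ge1$ bounding both $\sum_x\|\pi_x\|_2$ and $\sum_x\|\pi_x\|_2'$. Set $K=6B^3$. Suppose that $a=\|h\|_R'$ and $b=\|h\|_R''$ are finite and that $Kra\le1$. We claim that
$$\mathcal Pe^h=e^{\mathcal Ph+Q},\qquad \|Q\|_R\le Kr^2a^2,\qquad \|Q\|_R'\le Kr^2a(a+b). \tag{3}$$

The identity
$$T_xh-T_yh=r\sum_i(x_i-y_i)\int_0^1T_{tx+(1-t)y}\,\partial_ih\,dt$$
gives $\|T_xh-T_yh\|_R\le ra$ and $\|T_xh-T_yh\|_R'\le rb$. Hence
$$d_x:=T_xh-\mathcal Ph=\sum_y\pi_y\,(T_xh-T_yh)$$
satisfies $\|d_x\|_R\le Bra\le1$ and $\|d_x\|_R'\le Br(a+b)$.

Since $\sum_x\pi_x=1$ and $\sum_x\pi_xd_x=0$, we have
$$\mathcal Pe^h=e^{\mathcal Ph}(1+g),\qquad g=\sum_x\pi_x\,(e^{d_x}-1-d_x).$$
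When $\|d\|_R\le1$, the exponential series gives
$$\|e^d-1-d\|_R\le\|d\|_R^2,\qquad \|e^d-1-d\|_R'\le2\|d\|_R\|d\|_R'.$$
Therefore $\|g\|_R\le B^3r^2a^2\le1/2$ and $\|g\|_R'\le3B^3r^2a(a+b)$. The series $Q=\log(1+g)$ converges, with $\|Q\|_R\le2\|g\|_R$ and $\|Q\|_R'\le2\|g\|_R'$. This proves (3).

*Step 3: iteration.* We absorb the term $b$ in (3) by letting the radius vary. Fix $m>n$ and $0<|\lambda|\le L:=1/(4K\rho_n)$. Put
$$\varepsilon_k=2K|\lambda|r_k^2,\qquad R_k=1+\sum_{n\le j<k}\varepsilon_j.$$
Then $\sum_{k\ge n}\varepsilon_k\le1/2$, so $R_k\le3/2$.

Start from $h_m=\lambda\,v\cdot z$. We construct $h_k$ for $k=m-1,\dots,n$ such that
$$E_{k,z}e^{\lambda M_m}=e^{h_k(z)},\qquad \|h_k\|_{R_k}'\le|\lambda|\prod_{k\le j<m}(1+\varepsilon_j)\le2|\lambda|. \tag{4}$$

Suppose $h_{k+1}$ is given. If $r_k=0$, take $h_k=h_{k+1}$. Otherwise let $a=\|h_{k+1}\|'_{R_k}$ and $b=\|h_{k+1}\|''_{R_k}$. Convexity in $R$ gives
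$$a+\varepsilon_kb\le\|h_{k+1}\|'_{R_{k+1}}\le2|\lambda|.$$
In particular $b<\infty$ and $Kr_ka\le1/2$. So (3) applies with $r=r_k$ and $R=R_k$, and defines $h_k=\mathcal Ph_{k+1}+Q$. By Step 1,
$$\|h_k\|'_{R_k}\le a+\varepsilon_k(a+b)\le(1+\varepsilon_k)\|h_{k+1}\|'_{R_{k+1}}.$$
This proves (4).

The operator $\mathcal P$ fixes $v\cdot z$. Using (3) again,
$$\|h_k-\lambda\,v\cdot z\|_1\le\|h_{k+1}-\lambda\,v\cdot z\|_1+4K|\lambda|^2r_k^2.$$
Sum over $k$ and let $m\to\infty$. For $z\in[0,1]^N$ and $|\lambda|\le L$ we obtain
$$e^{-4K|\lambda|^2s_n}\le\big|E_{n,z}e^{\lambda(Z_\infty-v\cdot z)}\big|\le e^{4K|\lambda|^2s_n}.$$

The function therefore has a holomorphic logarithm $\Psi$ near the closed disc, with $\Psi(0)=\Psi'(0)=0$ and $|\operatorname{Re}\Psi|\le4KL^2s_n$ on the disc. The formula
$$\frac{\kappa_j}{j!}=\frac1{\pi L^j}\int_0^{2\pi}\operatorname{Re}\Psi(Le^{i\theta})\,e^{-ij\theta}\,d\theta$$
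gives the stated bound. ∎

## 3. Proof of Theorem 1

We first record a fact that is also used in Section 4.

**Lemma 5.** *Under (1), there is $n_0$ with $P(Z_{n_0}\in(0,1)^N)>0$. From any state in $(0,1)^N$, every finite sequence of draws has positive probability.*

**Proof.** The sets $\{i:Z_n(i)>0\}$ and $\{i:Z_n(i)<1\}$ are nonempty, and they never shrink because $r_n<1$. If the first set is not everything, irreducibility gives an $i$ outside it with $(WZ_n)(i)>0$. This $i$ joins the set with positive probability at the next step of nonzero size. The same argument applies to the second set. Once $Z_n\in(0,1)^N$, the process stays in $(0,1)^N$ and all draw probabilities lie in $(0,1)$. ∎

For the rest of this section assume $r_n\le As_n$. Fix $\delta\in(0,1/4)$ and put $J_\delta=[\delta,1-\delta]$. The constants $c,C,n_1$ may depend on $\delta$, $W$ and the sequence $(r_n)$.

We have $\rho_n\le Cs_n$ and $r_n^2/s_n\le Ar_n\to0$. So we may assume $s_{n+1}\ge s_n/2$ for $n\ge n_1$.

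**Lemma 6.** *If $n_1$ is large enough, then $cs_n\le\sigma_{n,z}^2\le s_n$ whenever $n\ge n_1$ and $v\cdot z\in J_\delta$.*

**Proof.** Write $m=v\cdot z$ and $p_k=WZ_k$. Orthogonality of martingale increments gives
$$\sigma_{n,z}^2=\sum_{k\ge n}r_k^2\sum_iv_i^2\,E_{n,z}\big[p_k(i)(1-p_k(i))\big]. \tag{5}$$
This proves the upper bound.

Let $B_j=(1-r_j)\mathrm{Id}+r_jW$. Then
$$p_k=WB_{k-1}\cdots B_nz+\sum_{n\le j<k}r_j\,WB_{k-1}\cdots B_{j+1}(I_{j+1}-p_j).$$
All these matrices are stochastic, so $\operatorname{Var}p_k(i)\le s_n$.

On the invariant subspace $\{y:v\cdot y=0\}$, the eigenvalues of $W-\mathrm{Id}$ have negative real part. In a suitable Euclidean norm, $B_j$ therefore contracts this subspace by a factor $1-cr_j$ for all large $j$. Also
$$r_j\ge\frac{r_j^2}{As_j}\ge\frac1{2A}\log\frac{s_j}{s_{j+1}}.$$
It follows that
$$|E_{n,z}\,p_k(i)-m|\le C\,(s_k/s_n)^{c/(2A)}.$$

Choose $\theta\in(0,1)$ so that the right side is at most $\delta/2$ whenever $s_k\le\theta s_n$. For these $k$, and $n_1$ large,
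$$E_{n,z}\big[p_k(i)(1-p_k(i))\big]\ge\delta/4-s_n\ge\delta/8.$$
The sum of $r_k^2$ over these $k$ is at least $\theta s_n/2$. Now use (5). ∎

Let $\varphi_{n,z}(\xi)=E_{n,z}e^{i\xi Z_\infty}$. For real $\xi$ with $|\xi|s_n$ small, Proposition 4 gives
$$\varphi_{n,z}(\xi)=\exp\big(i\xi\,v\cdot z-\sigma_{n,z}^2\xi^2/2+O(|\xi|^3s_n^2)\big).$$
By Lemma 6, there is thus $\varepsilon>0$ such that, for $n\ge n_1$, $v\cdot z\in J_\delta$ and $|\xi|\le\varepsilon/s_n$,
$$|\varphi_{n,z}(\xi)|\le e^{-c\xi^2s_n}, \tag{6}$$
$$\big|\varphi_{n,z}(\xi)-e^{i\xi\,v\cdot z-\sigma_{n,z}^2\xi^2/2}\big|\le C|\xi|^3s_n^2\,e^{-c\xi^2s_n}. \tag{7}$$
Put $T_n=\varepsilon/(4s_n)$, and enlarge $n_1$ so that $T_{n_1}\ge1$.

### Analyticity

For $T\ge1$ and $y\in\mathbb C$, define the entire function
$$D_T(y)=e^{-Ty^2/2}\,\frac{\sin Ty}{\pi y}=\frac1{2\pi}\int_{\mathbb R}\chi_T(\xi)\,e^{i\xi y}\,d\xi.$$
Here $\chi_T(\xi)=P(|\xi+\sqrt T\,\mathcal N|\le T)$, with $\mathcal N$ standard normal. Gaussian tail bounds give
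$$1-\chi_T(\xi)\le2e^{-T/8}\quad(|\xi|\le T/2),\qquad \chi_T(\xi)\le e^{-|\xi|/4}\quad(|\xi|\ge2T). \tag{8}$$

Let $H_T=D_{2T}-D_T$ and
$$U=\{w\in\mathbb C:\ 2\delta<\operatorname{Re}w<1-2\delta,\ |\operatorname{Im}w|<\eta\}.$$
We claim that, for small enough $\eta\in(0,1/8]$,
$$|E_{n,z}H_T(Z_\infty-w)|\le Ce^{-cT} \tag{9}$$
for all $n\ge n_1$, $z\in[0,1]^N$, $T\ge T_n$ and $w\in U$.

Let $k\ge n$ be the first index with $s_k\le\varepsilon/(4T)$. Then $s_k\ge\varepsilon/(8T)$. Condition on $\mathcal F_k$ and consider two cases.

*Case 1: $M_k\in J_\delta$.* The conditional expectation has modulus at most
$$\int|\chi_{2T}(\xi)-\chi_T(\xi)|\,e^{\eta|\xi|}\,|\varphi_{k,Z_k}(\xi)|\,d\xi.$$
Use (8) on $|\xi|\le T/2$ and on $|\xi|\ge4T$. In the remaining range, (6) gives $|\varphi_{k,Z_k}(\xi)|\le e^{-c\varepsilon T/32}$. So the integral is at most $CTe^{(4\eta-c)T}$, with a new $c>0$ independent of $\eta$.

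*Case 2: $M_k\notin J_\delta$.* Then $|M_k-\operatorname{Re}w|\ge\delta$. The Azuma–Hoeffding inequality gives
$$P\big(|Z_\infty-\operatorname{Re}w|\le\delta/2\mid\mathcal F_k\big)\le2e^{-\delta^2/(8s_k)}\le2e^{-cT}.$$
Since $|\sin\zeta|\le|\zeta|e^{|\operatorname{Im}\zeta|}$, we have, for real $y$ and $|t|\le\eta$,
$$|H_T(y+it)|\le3Te^{4\eta T-Ty^2/2}.$$
The conditional expectation again has modulus at most $CTe^{(4\eta-c)T}$, with $c$ independent of $\eta$.

Choosing $\eta$ small proves (9).

By (9), the series
$$f_{n,z}(w)=E_{n,z}D_{T_n}(Z_\infty-w)+\sum_{j\ge0}E_{n,z}H_{2^jT_n}(Z_\infty-w) \tag{10}$$
converges uniformly on $U$, so its sum is holomorphic. Its partial sums are $E_{n,z}D_{2^jT_n}(Z_\infty-w)$.

Let $\psi$ be smooth with compact support in $(2\delta,1-2\delta)$. Since $\chi_T\to1$ pointwise and boundedly, $D_T*\psi\to\psi$ uniformly. Hence $E_{n,z}\psi(Z_\infty)=\int\psi f_{n,z}$. Thus $f_{n,z}$ is the density of $Z_\infty$ on that interval.

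For $n<n_1$, the law of $Z_\infty$ under $P_{n,z}$ is a finite mixture of its laws under the measures $P_{n_1,z'}$. So it too has an analytic density on the interval. Since $\delta$ is arbitrary, analyticity on $(0,1)$ follows.

### The local limit theorem

Choose $\delta$ with $J\subset(2\delta,1-2\delta)$. Let $T=T_n$ and $g(\xi)=e^{i\xi\,v\cdot z-\sigma_{n,z}^2\xi^2/2}$. By (9), (10) and Fourier inversion, the left side of (2) is at most
$$C+\int\chi_T\,|\varphi_{n,z}-g|\,d\xi+\int(1-\chi_T)\,|g|\,d\xi.$$

In the first integral, use (7) on $|\xi|\le4T$ and (8) elsewhere. The result is bounded, because $\int|\xi|^3s_n^2e^{-c\xi^2s_n}d\xi$ does not depend on $n$.

In the second integral, use (8) on $|\xi|\le T/2$. Elsewhere Lemma 6 gives $|g(\xi)|\le e^{-c|\xi|}$. This proves (2).

### Strict positivity

Fix $x\in(0,1)$. By Lemma 5 the process can reach $(0,1)^N$. From then on, consider the path on which all draws equal $1$ when $M_n\le x$, and all equal $0$ otherwise. Every finite part of this path has positive probability.

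Since $\sum r_n=\infty$, along this path $M_n$ crosses $x$ infinitely often. So for infinitely many $n$ there is a state $z$ with
$$P(Z_n=z)>0,\qquad |v\cdot z-x|\le r_n\le As_n.$$
For such $n$ large enough, (2) gives $f_{n,z}(x)\ge cs_n^{-1/2}-C>0$. Hence $f(x)\ge P(Z_n=z)\,f_{n,z}(x)>0$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Exchanging $0$ and $1$ preserves the dynamics. It therefore suffices to prove that statements 1 and 3 are equivalent.

Put $Y_{n+1}=v\cdot I_{n+1}$ and $\beta=\frac12\min_iv_i$. Then
$$M_{n+1}=(1-r_n)M_n+r_nY_{n+1},\qquad E[Y_{n+1}\mid\mathcal F_n]=M_n,$$
and $Y_{n+1}\in\{0\}\cup[2\beta,1]$.

For $x\ge0$, the function $y\mapsto(1-e^{-xy})/y$ is nonincreasing, and
$$\frac{x}{1+x}\le1-e^{-x}\le\frac{x}{1+x/2}.$$
Consequently,
$$1-\frac{xM_n}{1+\beta x}\le E[e^{-xY_{n+1}}\mid\mathcal F_n]\le1-\frac{xM_n}{1+x}. \tag{11}$$

**Suppose every orbit is bounded.** Let $(\lambda_n)$ be an orbit, with limit $\lambda_\infty$. The upper bound in (11), with $x=r_n\lambda_{n+1}$, shows that $e^{-\lambda_nM_n}$ is a supermartingale. Thus
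$$P(Z_\infty=0)\le Ee^{-\lambda_\infty Z_\infty}\le e^{-\lambda_0M_0}.$$
Since $M_0>0$ and $\lambda_0$ is arbitrary, $P(Z_\infty=0)=0$.

**Suppose some orbit tends to infinity.** Put $\mu_n=\lambda_n/\beta$. Then
$$\mu_n=(1-r_n)\mu_{n+1}+\frac{r_n\mu_{n+1}}{1+\beta r_n\mu_{n+1}}. \tag{12}$$
Apply the lower bound in (11) with $x=r_n\mu_{n+1}$, and use $1-y\ge e^{-y}-y^2/2$ for $y\ge0$. Writing $t=\mu_{n+1}M_n$, we get, whenever $r_n\le1/2$,
$$E[e^{-\mu_{n+1}M_{n+1}}\mid\mathcal F_n]\ge e^{-\mu_nM_n}-\tfrac12r_n^2t^2e^{-t/2}\ge e^{-\mu_nM_n}-2r_n^2.$$
Since $\mu_m\to\infty$, we have $\limsup_me^{-\mu_mM_m}\le\mathbf 1_{\{Z_\infty=0\}}$. Iteration and the reverse Fatou lemma give, for all large $n$,
$$P(Z_\infty=0\mid\mathcal F_n)\ge e^{-\mu_nM_n}-2s_n. \tag{13}$$

Take $n_0$ from Lemma 5. For any $n>n_0$, with positive probability all draws at times $n_0+1,\dots,n$ equal zero. On this event $M_n\le q_n/q_{n_0}$. By (12) the sequence $\mu_nq_n$ is nonincreasing, so on the same event $\mu_nM_n\le\mu_{n_0}$.

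Choose $n$ so large that $2s_n<e^{-\mu_{n_0}}$. Then (13) gives $P(Z_\infty=0)>0$. This proves the equivalence.

**Proof of (a).** Direct calculation gives
$$\frac1{G_n(\lambda)}-\frac1\lambda=\frac{r_n^2}{1+r_n(1-r_n)\lambda}, \tag{14}$$
and every orbit satisfies
$$\lambda_nq_n-\lambda_{n+1}q_{n+1}=q_n\,\frac{r_n\lambda_{n+1}}{1+r_n\lambda_{n+1}}. \tag{15}$$

If $\sum q_n<\infty$, take $\lambda_0=1+\sum q_n$. Then (15) gives $\lambda_n\ge1/q_n\to\infty$.

Conversely, suppose $\lambda_n\to\infty$. Summing (14) gives $1/\lambda_n\le s_n\le Cr_n$. The fraction in (15) is then at least $1/(C+1)$. Summing (15) gives $\sum q_n\le(C+1)\lambda_0$.

**Proof of (b).** Here $s_{n+1}/s_n\to1$, so $\limsup r_n/s_{n+1}<1$. Choose $C$ and $n_2$ such that $1+Cr_n/s_{n+1}\le C$ for $n\ge n_2$. By (14), the sequence $\ell_n=C/s_n$ satisfies $G_n(\ell_{n+1})\le\ell_n$ for $n\ge n_2$. Since each $G_n$ is increasing, the orbit with $\lambda_{n_2}=\ell_{n_2}$ satisfies $\lambda_n\ge\ell_n$ for $n\ge n_2$. It is therefore unbounded. ∎

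**Example 7 (polarization without fixation).** Build a nonincreasing sequence $(r_n)$ in blocks $j=1,2,\dots$. If block $j$ starts at time $n_j$, choose a negative power of two $t_j\le\min(4^{-j},q_{n_j},t_{j-1})$, with $t_0=1$. Set $r_n=t_j$ for $2^{-j}t_j^{-2}$ steps.

Block $j$ contributes $2^{-j}$ to $\sum r_n^2$, at least $1$ to $\sum r_n$, and at least $1-e^{-1}$ to $\sum q_n$. Within it, $r_n/s_n\le2^{-j}$. By Theorem 2(b), both endpoints are atoms, although $\sum q_n=\infty$.

On the other hand, $M_n\ge M_0q_n$ and $1-M_n\ge(1-M_0)q_n$. By the conditional Borel–Cantelli lemma, both values are almost surely drawn infinitely often. So the event "domination without monopoly", left unresolved in [17], can have positive probability for monotone square-summable steps.

**Example 8 (a singular limit).** Let block $j$ start at time $n_j$ and consist of $L_j\ge2$ steps of size $1/L_j$. Choose $L_j$ growing so fast that $s_{n_j}\le2^{-8Nn_j}$. Then (1) holds.

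For $n=n_j$, the variable $M_n$ takes at most $2^{Nn}$ values, and $P(|Z_\infty-M_n|>s_n^{1/4})\le s_n^{1/2}$. So, outside an event of probability at most $2^{-4Nn}$, the limit lies in a fixed set of length at most $2^{1-Nn}$. By Borel–Cantelli its law is singular.

This law does charge $(0,1)$, because
$$E[M_{n+1}(1-M_{n+1})]\ge(1-r_n^2)\,E[M_n(1-M_n)].$$

## 5. Densities for general martingale limits

Theorem 3 rests on the following result, which needs no Markov structure.

Let $r_n>0$ be deterministic, with $s_n=\sum_{k\ge n}r_k^2<\infty$. Let $X_n,\xi_n,b_n$ be adapted and $\mathbb R^d$-valued, with
$$X_{n+1}=X_n+r_n\xi_{n+1}+b_{n+1}.$$
Write $E_n=E[\,\cdot\mid\mathcal F_n]$. Assume $E|\xi_{n+1}|^3<\infty$ and $E_n\xi_{n+1}=0$, and put $V_n=E_n[\xi_{n+1}\xi_{n+1}^\top]$. Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\int_0^1\omega(s)\,ds/s<\infty$.

**Theorem 9.** *Let $\Omega_0$ be the event that $X_n$ converges to a limit $X_\infty$, that $V_n$ converges to a positive definite matrix $V_\infty$, and that*
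$$|V_n-V_\infty|+\frac{r_n}{\sqrt{s_n}}\,E_n|\xi_{n+1}|^3+\frac{\sqrt{s_n}}{r_n^2}\,E_n|b_{n+1}|=O(\omega(s_n)). \tag{16}$$
*The implied constant may be random. Then $P(\Omega_0\cap\{X_\infty\in B\})=0$ for every Lebesgue-null Borel set $B\subset\mathbb R^d$.*

**Proof.**

*Step 1: localization.* Fix positive integers $L$ and $n_0$. For $n\ge n_0$, consider the conditions
$$\begin{gathered}
L^{-1}\mathrm{Id}\le V_n\le L\,\mathrm{Id},\qquad |V_n-V_k|\le L\omega(s_k)\quad(n_0\le k\le n),\\
r_nE_n|\xi_{n+1}|^3\le L\omega(s_n)\sqrt{s_n},\qquad E_n|b_{n+1}|\le L\omega(s_n)\,r_n^2/\sqrt{s_n}.
\end{gathered} \tag{17}$$
Let $\tau$ be the first $n\ge n_0$ at which one of them fails. As $L$ and $n_0$ vary, the events $\{\tau=\infty\}$ cover $\Omega_0$. It suffices to treat one such event of positive probability.

On that event $E_n|\xi_{n+1}|^3\ge L^{-3/2}$. This yields the deterministic bound
$$r_n\le C\omega(s_n)\sqrt{s_n}\qquad(n\ge n_0). \tag{18}$$
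Since $\omega(0+)=0$, we have $s_{n+1}\ge s_n/2$ for large $n$.

Enlarge the probability space by independent standard Gaussian vectors $g_n$. For $n\ge\tau$, replace $b_{n+1}$ by $0$ and $\xi_{n+1}$ by $V_{\tau-1}^{1/2}g_{n+1}$. If $\tau=n_0$, use the identity in place of $V_{\tau-1}$.

By (18), the modified process satisfies (17) almost surely for all $n\ge n_0$, with a larger $L$. It converges almost surely, since $\sum r_n^2$ and $\sum r_n^2/\sqrt{s_n}$ are finite. It agrees with the original process on $\{\tau=\infty\}$. We may therefore assume (17) throughout, and must show that the law $\mu$ of $X_\infty$ is absolutely continuous.

*Step 2: an estimate at one scale.* Let $\gamma_V$ be the centered Gaussian law with covariance $V$, identified with its density when $V$ is positive definite. For small $\delta>0$, put $\psi_\delta=\gamma_{\delta\mathrm{Id}}-\gamma_{2\delta\mathrm{Id}}$. We claim that
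$$\|\mu*\psi_\delta\|_{L^1}\le C\big(\sqrt\delta+\omega(\sqrt\delta)\big). \tag{19}$$

Let $n$ be the first index with $s_n\le\sqrt\delta$, so that $s_n\ge\sqrt\delta/2$. For a measurable function $\phi$ with $|\phi|\le1$, define the $\mathcal F_n$-measurable function
$$u(t,\cdot)=\phi*\psi_\delta*\gamma_{tV_n},\qquad t\ge0.$$
It solves $\partial_tu=\frac12\operatorname{tr}(V_nD^2u)$. From
$$\psi_\delta*\gamma_{tV_n}=-\frac12\int_\delta^{2\delta}\Delta\gamma_{h\mathrm{Id}+tV_n}\,dh$$
and $V_n\ge L^{-1}\mathrm{Id}$, we obtain
$$\sup_x|D^ju(t,x)|\le C\delta(\delta+t)^{-1-j/2},\qquad 0\le j\le4. \tag{20}$$

For $k\ge n$, put $A_j=\delta(\delta+s_k)^{-1-j/2}$. Dropping $b_{k+1}$ changes $u(s_{k+1},X_{k+1})$ by at most $CA_1|b_{k+1}|$. Taylor expansion about $(s_{k+1},X_k)$ gives
$$E_k\,u(s_{k+1},X_k+r_k\xi_{k+1})=u+\tfrac12r_k^2\operatorname{tr}(V_kD^2u)+O\big(A_3r_k^3E_k|\xi_{k+1}|^3\big),$$
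$$u(s_k,X_k)=u+\tfrac12r_k^2\operatorname{tr}(V_nD^2u)+O(A_4r_k^4).$$
On the right, $u$ and $D^2u$ are evaluated at $(s_{k+1},X_k)$. Subtracting, and using (17) and (18),
$$\begin{aligned}
|E_k\,u(s_{k+1},X_{k+1})-u(s_k,X_k)|
&\le C\omega(s_n)\,r_k^2\big(s_k^{-1/2}A_1+A_2+s_k^{1/2}A_3+s_kA_4\big)\\
&\le C\omega(s_n)\,r_k^2\,\delta\,s_k^{-1/2}(\delta+s_k)^{-3/2}.
\end{aligned}$$

Since $r_k^2=s_k-s_{k+1}$, the sum of these bounds over $k\ge n$ is at most
$$C\omega(s_n)\int_0^\infty\delta\,t^{-1/2}(\delta+t)^{-3/2}\,dt=2C\omega(s_n).$$
By (20), $|u(s_n,X_n)|\le C\sqrt\delta$. Also $u(s_k,X_k)\to(\phi*\psi_\delta)(X_\infty)$ boundedly as $k\to\infty$. Hence
$$|E(\phi*\psi_\delta)(X_\infty)|\le C\big(\sqrt\delta+\omega(\sqrt\delta)\big).$$
Taking the supremum over $\phi$ proves (19).

*Step 3: summing the scales.* By the assumption on $\omega$, the bound (19) is summable along $\delta=2^{-j}$. So $\mu*\gamma_{2^{-j}\mathrm{Id}}$ is a Cauchy sequence in $L^1$. It converges weakly to $\mu$, and therefore $\mu$ has a density. ∎

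## 6. Proof of Theorem 3

We use Falconer's theorem on the limit map [10]; see also [12]. Under our assumptions on $F$ and $\Gamma$, it states that $\Gamma$ has an open neighbourhood on which the solution of $\dot y=F(y)$ started from $y$ converges to a point $\Phi(y)\in\Gamma$, and that $\Phi$ is $C^2$ there.

The map $\Phi$ is constant along the flow and is the identity on $\Gamma$. Hence $D\Phi\,F=0$. Differentiating these two facts gives $D\Phi(x)=\Pi_x$ for $x\in\Gamma$.

Cover $\Gamma$ by countably many small open balls $O'$, such that $\overline{O'}$ lies in the domain of $\Phi$ and $\Phi(\overline{O'})$ lies in the domain of one chart $\kappa$ of $\Gamma$. Fix one ball. Replace $\Phi$ and $h=\kappa\circ\Phi$ by compactly supported $C^2$ maps on $\mathbb R^D$ that agree with them on $O'$. Whenever $x_n\in O'$, Taylor's formula gives
$$\Phi(x_{n+1})-\Phi(x_n)=r_nD\Phi(x_n)\xi_{n+1}+O(r_n^2), \tag{21}$$
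with a deterministic constant. The same formula holds for $h$.

We work on the event that $x_n$ converges to some $x\in\Gamma\cap O'$.

*Step 1: a polynomial rate of convergence.* Fix $0<\varepsilon<\gamma-1/2$. For any uniformly bounded martingale differences $e_k$, the series $\sum k^\varepsilon r_ke_{k+1}$ converges almost surely. By Abel summation,
$$\sum_{k\ge n}r_ke_{k+1}=O(n^{-\varepsilon}).$$
Also $s_n=O(n^{-\varepsilon})$. So (21) gives $\Phi(x_n)-x=O(n^{-\varepsilon})$.

In the same way, $y_n=x_n-\Phi(x_n)$ satisfies
$$y_{n+1}=y_n+r_nF(x_n)+t_n-t_{n+1},$$
where $t_n=O(n^{-\varepsilon})$ is the tail sum of the noise and remainder terms.

For large $n$ we have $F(\Phi(x_n))=0$ and $\Phi(\Phi(x_n))=\Phi(x_n)$. Expanding $F$ and $\Phi$ between $\Phi(x_n)$ and $x_n$ gives
$$F(x_n)=DF(x)\,y_n+o(|y_n|),\qquad \Pi_xy_n=o(|y_n|).$$
Thus $F(x_n)=Hy_n+o(|y_n|)$, where $H=DF(x)-\Pi_x$. All eigenvalues of $H$ have negative real part.

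Put $w_n=y_n+t_n$, so that $w_{n+1}=w_n+r_nF(x_n)$. In a Euclidean norm adapted to $H$, for large $n$,
$$|w_{n+1}|\le(1-cr_n)|w_n|+Cr_nn^{-\varepsilon}.$$
We have $r_n\ge c'/n$ for large $n$. Induction then gives $|w_n|=O(n^{-\varepsilon'})$, with $\varepsilon'=\min(\varepsilon,cc'/2)$. Therefore $|x_n-x|=O(n^{-\varepsilon'})$, where $\varepsilon'>0$ may be random.

*Step 2: conclusion.* Apply Theorem 9 to $X_n=h(x_n)$, with martingale differences $Dh(x_n)\xi_{n+1}$. Their conditional covariance is
$$V_n=(Dh\,\Sigma\,Dh^\top)(x_n).$$
By Step 1 and Hölder continuity, $V_n$ converges at a polynomial rate. Its limit is positive definite by the rank assumption.

Since $s_n\asymp n^{1-2\gamma}$, the other two terms in (16) are $O(n^{-1/2})$ and $O(\sqrt{s_n})$. So (16) holds with $\omega(s)=1/\log^2(e+1/s)$. Finally, $X_\infty=\kappa(x)$, and $\kappa$ maps sets of zero volume to Lebesgue-null sets. ∎

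### Application to graph-based Pólya urns

In the model of Benaïm, Benjamini, Chen and Lima [4], each vertex of a finite connected graph holds a nonempty bin. At each step, every edge independently gives one ball to one of its two endpoints, with probability proportional to their current numbers of balls.

Lima [15] proved that the vector of proportions converges almost surely. Either the limit is deterministic, or the graph is bipartite with parts of equal size and the limit lies in a nondegenerate segment $\mathcal J$. He asked for its distribution [15, Question 1]. The next result is a partial answer: it does not identify the density or treat the two endpoints.

**Corollary 10.** *In the second case, the law of the limit is absolutely continuous on the interior of $\mathcal J$.*

**Proof.** Let $\mathcal E$ be the edge set. The proportions form a stochastic approximation on the positive orthant, with $r_n\sim1/n$, bounded noise, smooth covariance, and
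$$F_i(x)=-x_i+\frac1{|\mathcal E|}\sum_{j\sim i}\frac{x_i}{x_i+x_j}.$$
Let $e$ be the vector equal to $+1$ on one part of the graph and $-1$ on the other.

By [15, Section 5], the interior points $x$ of $\mathcal J$ are zeros of $F$ with positive coordinates. At these points $DF(x)=\operatorname{diag}(x)S$, where $S$ is symmetric with kernel $\mathbb Re$. Zero is a simple eigenvalue of $DF(x)$, and all the others are negative.

The functional $\ell(y)=\sum_ie_iy_i/x_i$ vanishes on the range of $DF(x)$. Hence $\Pi_xy=\ell(y)\,e/\ell(e)$. By independence of the edges, the variance of $\ell(\xi_{n+1})$ at state $x$ is
$$\frac1{|\mathcal E|^2}\sum_{\{i,j\}\in\mathcal E}\Big(\frac1{x_i}+\frac1{x_j}\Big)^2\frac{x_ix_j}{(x_i+x_j)^2}>0.$$
So Theorem 3 applies, with $\Gamma$ the interior of $\mathcal J$. ∎
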